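\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\fg{\mathfrak{g}}
\newcommand\charc{{\rm char}}
\newcommand\red{{\rm red}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Der{{\rm Der}}
\newcommand\GL{{\rm GL}}
\newcommand\Lie{{\rm Lie}}
\newcommand\PGL{{\rm PGL}}
\newcommand\Spec{{\rm Spec}}

\begin{document}

\title{On projective varieties with a prescribed\\ connected automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Brion's theorem that every smooth connected
algebraic group $G$ is the connected automorphism group scheme of a
normal projective variety. The variety is a completion of the product
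of $G$ with a curve, and its vector fields are computed by restricting
them to complete curves. The argument is the same over all fields,
and it realizes $G$ in every dimension greater than $\dim(G)$.
\end{abstract}

\section{Introduction and statement of the results}
\label{sec:int}

Brion showed in \cite[Thm.~1]{Brion14} that over a perfect field, every
connected algebraic group of dimension $n$ occurs as the connected
automorphism group scheme of a normal projective variety. This variety
has dimension $2n$ in characteristic $0$, where it can be taken smooth,
and dimension $2n+2$ in prime characteristic. The latter was
lowered to at most $2n+1$ in \cite[\S 7.3]{Brion17}. Brion and
Schr\"oer then obtained dimension $\max(2n,3)$ over any field; they
also realized nonsmooth connected groups, without requiring normality
(see \cite[Thm.~2.1]{BS}). For linear groups, connected or not,
Florence obtained in \cite{Florence} a realization as the full
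automorphism group scheme of a smooth projective variety.

The purpose of this note is to give a simpler proof of Brion's theorem.
Let us fix the terminology before stating what the proof yields.

The ground field $k$ is arbitrary. As in \cite{Brion14},
\emph{varieties} are separated, geometrically integral and of finite
type, subvarieties are locally closed, and \emph{algebraic groups} are
smooth and of finite type. We write $T_W$ for the tangent bundle of a
smooth variety $W$.

The automorphisms of a projective variety $X$ form a group scheme
$\Aut(X)$, locally of finite type, whose Lie algebra is the space
$\Der(\cO_X)$ of vector fields on $X$ (see
\cite[Lem.~3.4, Thm.~3.7]{MO}). Its neutral component $\Aut^o(X)$ is a
group scheme of finite type, possibly nonreduced, with the same Lie
algebra.

\begin{theorem}\label{thm:main}
Let $G$ be a connected algebraic group of dimension $n$ over $k$. For
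every integer $d>n$, there is a normal projective variety $X$ of
dimension $d$ such that the group schemes $\Aut^o(X)$ and $G$ are
isomorphic. When $\charc(k)=0$, one may take $X$ smooth.
\end{theorem}

This contains all the assertions of \cite[Thm.~1]{Brion14}:

\begin{corollary}\label{cor:brion}
For $d=2n$, and also for $d=2n+2$, there is a normal projective variety
$X$ of dimension $d$, smooth if $\charc(k)=0$, such that
$\Aut^o(X)=\Aut^o(X)_{\red}\cong G$.
\end{corollary}

Indeed, $G$ is reduced, and $d>n$ unless $d=n=0$, in which case we take
$X=\Spec(k)$.

The proofs in \cite{Brion14,Brion17,BS} follow a common plan. One
completes $G$ to a $G\times G$-variety $Y$, and shows that $G$ is the
connected centralizer in $\Aut(Y)$ of finitely many translations. One
then blows up the union of their graphs in $Y\times Y$, descends
automorphisms by Blanchard's lemma (see \cite{Blanchard} and
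\cite[Thm.~7.2.1]{Brion17}), and checks that they stabilize the center
of the blow-up. For this last step in characteristic $p$,
\cite{Brion14} uses a jacobian ideal and modifies the construction when
$p$ divides $n-1$. The case $n=1$ needs a separate treatment.

We keep from \cite{Brion14} the idea of recognizing the translations on
one side by their commutation with those on the other side, and of
recording this condition by graphs. But we let the right translations
move along a curve $S$, and take for $X$ a completion of $G\times S$ to
which the resulting maps to $G$ extend. A vector field on $X$ then gives
a function $G\times S\to\Lie(G)$. This function is constant along
certain complete curves, and there are enough of them to force it to be
constant. So $\dim\Der(\cO_X)\leq n$, which suffices to conclude. No
centralizer, stabilizer or exceptional divisor has to be determined,
only the left action of $G$ has to be completed, and the computation
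depends neither on $n$ nor on the characteristic. To our knowledge, this
construction and the resulting dimension $n+1$ are new.

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Besides
basic facts on schemes and group schemes, and the above description of
$\Aut(X)$, we use two classical results. Both also enter the proof in
\cite{Brion14}.

\begin{enumerate}
\item[(A)] \emph{Chevalley's structure theorem.} Every connected
algebraic group $G$ has an affine normal subgroup scheme $N$ such that
$G/N$ is an abelian variety. (See \cite[Thm.~2]{Brion17} for this
version, valid over any field.)

\item[(B)] \emph{Equivariant resolution.} If $\charc(k)=0$ and an
algebraic group $G$ acts on a projective variety $Z$, then there are a
smooth projective $G$-variety $X$ and an equivariant birational morphism
$X\to Z$ which is an isomorphism over the smooth locus of $Z$. (See
\cite[Prop.~3.9.1, Thm.~3.36]{Kollar}.)
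\end{enumerate}

The second one serves only to make $X$ smooth.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We denote by $e$ the neutral element of $G$ and by $\fg$ its Lie
algebra. We also fix a smooth projective curve $C$ of genus at least $2$
with a point $o\in C(k)$. For instance, take the smooth projective model
of $y^2+y=x^m$, where $m=5$ if $\charc(k)\neq 5$ and $m=7$ otherwise.
Note that $T_C$ has negative degree.

\subsection{Construction of the variety}
\label{subsec:constr}

Closures will be given their reduced structure. If $W$ is a stable
subvariety of a $G$-variety, then so is $\overline{W}$, because
$G\times\overline{W}$ is reduced and $G\times W$ is dense in it.

The first lemma is standard. It is a one-sided version of
\cite[Lem.~1]{Brion14}, and we include the usual argument.

\begin{lemma}\label{lem:comp}
The variety $G$, on which $G$ acts by left multiplication, is a stable
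open subvariety of some projective $G$-variety $Y$.
\end{lemma}

\begin{proof}
Take $N$ as in (A) and embed it in some $\GL_r$. Let $N$ act on
$V:=M_r\oplus k$ by left multiplication on the space $M_r$ of
$r\times r$ matrices, and trivially on $k$. The inclusions
$N\subset M_r\subset\bP(V)$ give an $N$-equivariant immersion of $N$
into the space of lines in $V$. By faithfully flat descent along the
$N$-torsor $G\to G/N$, we obtain a vector bundle $E:=G\times^N V$ on
$G/N$ and a $G$-equivariant immersion
\[ G=G\times^N N\longrightarrow G\times^N\bP(V)=\bP(E). \]
As $G/N$ is projective, so is $\bP(E)$. Let $Y$ be the closure of $G$ in
$\bP(E)$.
\end{proof}

Next, we parametrize the $n$ coordinate axes of $G$ at $e$ by a single
curve, \'etale over $C$.

\begin{lemma}\label{lem:curve}
There are a smooth curve $S\subset G^n\times C$ and a point
$s_0\in S(k)$ such that the projections
$\varphi_1,\ldots,\varphi_n:S\to G$ and $\pi:S\to C$ have the following
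properties:
\begin{enumerate}
\item[{\rm (i)}] $\pi$ is \'etale, and $\varphi_i(s_0)=e$ for all $i$.
\item[{\rm (ii)}] The morphism $\mu:S^n\to G$,
$(s_1,\ldots,s_n)\mapsto\varphi_1(s_1)\cdots\varphi_n(s_n)$, is
dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose local coordinates at $e$ and at $o$, that is, \'etale morphisms
$t:U\to\bA^n$ and $z:C_0\to\bA^1$ on open neighborhoods of these points,
with $t(e)=0$ and $z(o)=0$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be
the standard basis of $k^n$. The scheme
\[ \{(u_1,\ldots,u_n,c)\in U^n\times C_0 ~\vert~
t(u_i)=z(c)\,\varepsilon_i \text{ for } i=1,\ldots,n\} \]
is \'etale over $C_0$, being a base change of
$t\times\cdots\times t:U^n\to(\bA^n)^n$. Let $S$ be its connected
component through $s_0:=(e,\ldots,e,o)$. Then $S$ is smooth and
connected and has a $k$-rational point, so it is a variety. Clearly, (i)
holds.

Since $t\circ\varphi_i=(z\circ\pi)\,\varepsilon_i$ and $z\circ\pi$ is
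\'etale, the differential of $\varphi_i$ at $s_0$ has image the line of
$\fg$ spanned by $(dt_e)^{-1}(\varepsilon_i)$. The differential of $\mu$
at $(s_0,\ldots,s_0)$ is the sum of these $n$ differentials, and hence
is bijective. Thus $\mu$ is \'etale at that point, which gives (ii).
\end{proof}

Let $\varphi_0:S\to G$ be the constant map with value $e$. We let $G$
act on $G\times S$ by left multiplication on the first factor, and we
define morphisms on $G\times S$ by
\[ p_i(g,s):=g\,\varphi_i(s)\in G \quad (0\leq i\leq n),
\qquad q(g,s):=\pi(s)\in C. \]

\begin{lemma}\label{lem:X}
There is a normal projective $G$-variety $X$, smooth if $\charc(k)=0$,
which contains $G\times S$ as a stable open subvariety, and such that
the above maps extend to morphisms $p_0,\ldots,p_n:X\to Y$ and
$q:X\to C$.
\end{lemma}

\begin{proof}
The morphism
\[ (p_0,\ldots,p_n,q):G\times S\longrightarrow Y^{n+1}\times C \]
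is an immersion. Indeed, it is the inclusion
$G\times S\subset G\times G^n\times C$, followed by the automorphism
$(g,u_1,\ldots,u_n,c)\mapsto(g,gu_1,\ldots,gu_n,c)$ and by the open
immersion $G^{n+1}\times C\subset Y^{n+1}\times C$. It is equivariant
when $G$ acts diagonally on $Y^{n+1}$ and trivially on $C$. So the
closure $Z$ of its image is a projective $G$-variety containing
$G\times S$ as a smooth stable open subvariety.

If $\charc(k)=0$, let $X\to Z$ be given by (B). Otherwise, let $X\to Z$
be the normalization; the action lifts to $X$ by the universal property
of normalization, as $G\times X$ is normal. In both cases $X\to Z$ is an
isomorphism over $G\times S$, and the projections of $Y^{n+1}\times C$
provide the extensions.
\end{proof}

\subsection{Vector fields}
\label{subsec:vf}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:vf}
For $X$ as in Lemma \ref{lem:X}, we have $\dim\Der(\cO_X)\leq n$.
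\end{lemma}

\begin{proof}
The formation of $\Der(\cO_X)$ commutes with field extensions, and we
shall not use the normality of $X$. So we may take $k$ algebraically
closed and argue with $k$-rational points.

For $g\in G$ and $0\leq i\leq n$, let $\Gamma_{i,g}$ be the closure in
$X$ of
\[ \{(g\,\varphi_i(s)^{-1},s) ~\vert~ s\in S\}. \]
This is a complete integral curve through $(g,s_0)$, and $p_i$ contracts
it to the point $g$. In particular, $\Gamma_{i,g}$ is contained in the
open subset $X_i:=p_i^{-1}(G)$ of $X$.

Let $D\in\Der(\cO_X)$, viewed as an $\cO_X$-linear map
$\Omega^1_X\to\cO_X$. Composing with the natural maps
$q^*\Omega^1_C\to\Omega^1_X$ and $p_i^*\Omega^1_G\to\Omega^1_{X_i}$, we
get sections
\[ dq(D)\in H^0(X,q^*T_C), \qquad dp_i(D)\in H^0(X_i,p_i^*T_G). \]

As $q$ is nonconstant on $\Gamma_{0,g}$, the line bundle $q^*T_C$ has
negative degree on that curve. Hence $dq(D)$ vanishes along
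$\Gamma_{0,g}\supset\{g\}\times S$ for every $g$. Since $\pi$ is
\'etale, this means that the component of $D|_{G\times S}$ along $S$ is
zero.

We trivialize $T_G$ by right translations, writing $\xi g$ for the
translate of $\xi\in\fg$ by $g\in G$. Then there is a morphism
$F:G\times S\to\fg$ such that
\[ D_{(g,s)}=(F(g,s)\,g,\;0). \]
In the same trivialization, $dp_i(D)$ is a morphism $F_i:X_i\to\fg$. For
fixed $s$, the map $g\mapsto p_i(g,s)$ is the right translation by
$\varphi_i(s)$, so that
\[ dp_i(D)_{(g,s)}=F(g,s)\,g\,\varphi_i(s)=F(g,s)\,p_i(g,s). \]
In other words, \emph{$F_i$ extends $F$ to $X_i$}. But a morphism from
the complete integral curve $\Gamma_{i,g}\subset X_i$ to the affine
space $\fg$ is constant. Setting $f(g):=F(g,s_0)$, we obtain
$F(g\,\varphi_i(s)^{-1},s)=f(g)$, or equivalently
\[ F(g,s)=f(g\,\varphi_i(s))
\qquad (g\in G,\ s\in S,\ 0\leq i\leq n). \]
For $i=0$, this says that $F(g,s)=f(g)$. For the other indices, it then
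says that $f$ is invariant under right translation by every
$\varphi_i(s)$. Thus $f$ takes the value $f(e)$ on the image of $\mu$,
which is dense in $G$ by Lemma \ref{lem:curve} (ii). So $f$ is constant,
and so is $F$.

Finally, $X$ being integral, $D$ is determined by its restriction to
$G\times S$. Therefore the linear map $\Der(\cO_X)\to\fg$,
$D\mapsto F(e,s_0)$, is injective.
\end{proof}

\subsection{End of the proof}
\label{subsec:end}

Let $X$ be as in Lemma \ref{lem:X}, so that $\dim(X)=n+1$, and put
$H:=\Aut^o(X)$. The action of the connected group $G$ gives a
homomorphism $G\to H$. Its scheme-theoretic kernel is trivial, because
$G$ acts freely on $G\times S$. Hence it is a closed immersion (see
\cite[II.5.5.1]{DG}). By Lemma \ref{lem:vf},
\[ n=\dim(G)\leq\dim(H)\leq\dim\Lie(H)=\dim\Der(\cO_X)\leq n. \]
So $\dim(H)=\dim\Lie(H)=n$, and $H$ is smooth. Being connected, $H$ is a
variety of dimension $n$, and therefore equals its closed subvariety
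$G$. This settles the case $d=n+1$.

To raise the dimension by one, replace $X$ with $X\times C$. This is
again a normal projective variety, smooth if $X$ is, on which $G$ acts
with trivial kernel. The sheaf $\Omega^1_{X\times C}$ is the direct sum
of the pull-backs of $\Omega^1_X$ and $\Omega^1_C$, and we have
$H^0(X,\cO_X)=H^0(C,\cO_C)=k$. It follows that
\[ \Der(\cO_{X\times C})=\Der(\cO_X)\oplus H^0(C,T_C)=\Der(\cO_X). \]
The above inequalities thus give $\Aut^o(X\times C)\cong G$. By
induction, we obtain every $d>n$. \qed

\begin{remark}\label{rem:sharp}
The condition $d>n$ cannot be weakened to $d\geq n$. Over an
algebraically closed field, the connected automorphism group of a normal
projective curve is $\PGL_2$, an elliptic curve, or trivial; it is never
$\bG_a$ or $\bG_m$.
\end{remark}

\begin{remark}\label{rem:limits}
Our varieties dominate $C$, so they are not unirational. Thus we do not
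recover the complement to Brion's theorem that $X$ can be chosen
unirational when $G$ is linear, which is used in
\cite[Cor.~1]{Brion14}. Nor do we address the question, recorded in
\cite{BS}, whether $X$ can always be chosen smooth in prime
characteristic.
\end{remark}

\end{document}
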